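\documentclass[12pt]{amsart}
\usepackage{amssymb,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\omex}{\Omega_{\rm ex}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Local decay for magnetic Hamiltonians]{Anomalous local decay for geometric and electric perturbations of magnetic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

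\begin{abstract}
We determine how fast a quantum particle in a constant 3D magnetic field of intensity $b$ leaves a bounded region $U$ in the presence of an obstacle. For Dirichlet conditions and all $b$ outside a discrete set, the evolution, localized to $U$ and to an energy window containing a Landau level, has norm
$t^{-1}\exp\left((g(U)+o(1))\ln t/\ln\ln t\right)$.
Here $g(U)$ is the supremum over $U$ of the \emph{Green function} of the exterior of the shadow which the obstacle casts along the field. For Neumann conditions on a ball, and a window containing a higher Landau level, the power $t^{-1}$ becomes $t^{-2/3}$. The same laws hold for compactly supported potentials of fixed sign. We also find the growth of the resolvent at the Landau levels, and prove that no obstacle and no compactly supported potential gives integrable decay. Finally, we construct non-negative potentials in $C_0^\infty(\R^3)$ with embedded eigenvalues, which disproves a conjecture of Bony, Bruneau and Raikov.
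\end{abstract}
\maketitle

{\bf AMS 2020 Mathematics Subject Classification:} 35B40, 35P25, 81Q10

{\bf Keywords:} local decay, Landau levels, obstacles, resonances, Green function, embedded eigenvalues

\section{Introduction}
Fix $b>0$, and put
$$
A(x):=\tfrac b2(-x_2,x_1,0),\qquad \Pi:=-i\nabla-A,\qquad -\Delta_A:=\Pi\cdot\Pi .
$$
The self-adjoint realization $H_0$ of $-\Delta_A$ in $L^2(\R^3)$ describes a particle in the magnetic field $(0,0,b)$. Write $x=(x_\perp,x_3)$, and identify $x_\perp$ with $\zeta=x_1+ix_2$. Then
\begin{equation}\label{h0}
H_0=\sum_{q\in\Z_+}p_q\otimes(\Lambda_q-\partial_3^2),\qquad \Lambda_q:=b(2q+1),
\end{equation}
where the $p_q$ are the eigenprojections of the 2D Landau Hamiltonian. They have infinite rank, so infinitely many scattering channels open at each point of the set $\cL:=\{\Lambda_q\}_{q\in\Z_+}$ of \emph{Landau levels}.

We perturb $H_0$ in two ways. First, let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary, such that $\omex:=\R^3\setminus\overline\Omega$ is connected. We denote by $H_+$ (resp., $H_-$) the operator in $L^2(\omex)$ associated with the form $\int_{\omex}|\Pi u|^2dx$ under Dirichlet (resp., Neumann) conditions.

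Second, for a real, bounded, compactly supported $V$ we set $H_V:=H_0+V$; in this case $\omex$ stands for $\R^3$. We call $V$ \emph{definite} if $V=\alpha V_0$, where $\alpha\in\R\setminus\{0\}$, and $V_0$ vanishes outside a bounded domain $\Omega$ with arbitrary boundary and has a positive infimum on each compact subset of $\Omega$.

The operators $H_+$ and $H_{\alpha V_0}$, $\alpha>0$, will be called \emph{repulsive}, and the operators $H_-$ and $H_{\alpha V_0}$, $\alpha<0$, \emph{attractive}. Upper and lower signs refer to these two cases.

Let $H$ be $H_\pm$ or $H_V$, and let $P_c$ be the projection onto its continuous subspace. For $\chi\in C_0^\infty(\R;\R)$ set
$$
R(z):=(H-z)^{-1},\qquad \cE_\chi(t):=e^{-itH}\chi(H)P_c .
$$
Bruneau and Raikov \cite{BR} found the singularities of the spectral shift function of an obstacle at the Landau levels. Our aim is to find out what these thresholds do to the dynamics, that is, to obtain the asymptotics of $\|\one_U\cE_\chi(t)\one_U\|$ as $t\to\infty$ for bounded open $U\subset\omex$. For $H=H_0$ this norm is of order $t^{-1/2}$ if $\chi(\Lambda_q)\ne0$ for some $q$.

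Section \ref{s2} gives a representation of the resolvent and the notion of a regular Landau level. Section \ref{s3} contains the main results and a discussion of earlier work. The auxiliary results are proved in Section \ref{s4}, and the theorems in Section \ref{s5}. The Appendix shows that regularity fails only for a discrete set of parameters.

\section{The resolvent near the Landau levels}\label{s2}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, linear in the first factor, and for the dualities which extend it. The $p_j$ have smooth kernels, and $(\varkappa^2-\partial_3^2)^{-1}$ has the kernel $e^{-\varkappa|x_3-y_3|}/(2\varkappa)$. Hence, by \eqref{h0}, the map
$$
R_0(z):=(H_0-z)^{-1}:{\rm H}^{-1}_{\rm comp}(\R^3)\to{\rm H}^1_{\rm loc}(\R^3)
$$
extends holomorphically from the upper half-plane $\C_+$ across $\R\setminus\cL$, and
\begin{equation}\label{imr}
\Im R_0(E+i0)=\sum_{\Lambda_j<E}\sum_\pm\frac1{4k_j}J_{j,\pm}J_{j,\pm}^*,\qquad k_j:=\sqrt{E-\Lambda_j},
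\end{equation}
where $(J_{j,\pm}f)(x):=f(x_\perp)e^{\pm ik_jx_3}$ for $f\in{\rm Ran}\,p_j$.

Fix $q\in\Z_+$, and a number $\ell$ larger than the diameter of $\Omega$, or of ${\rm supp}\,V$. Put $\cF:={\rm Ran}\,p_q$, and $(Jf)(x):=2^{-1/2}f(x_\perp)$ for $f\in\cF$. Near $\Lambda_q$ we write $z=\Lambda_q-\kappa^2$, with $-\pi/2<\arg\kappa<0$ for $z\in\C_+$. Then
\begin{equation}\label{split}
R_0(z)=\sigma^{-1}JJ^*+G(\kappa),\qquad \sigma=\sigma(\kappa):=\frac{\kappa}{1-\ell\kappa},
\end{equation}
where $G$ is holomorphic near $\kappa=0$. For small real $\kappa$, the operator $\Im G(\kappa)$ is given by the terms with $j<q$ in \eqref{imr}.

For an obstacle, let $X:={\rm H}^1(\Omega)$, and identify $X^*$ with the elements of ${\rm H}^{-1}(\R^3)$ supported in $\overline\Omega$. Let $\gamma:X\to{\rm H}^{1/2}(\partial\Omega)$ be the trace, and let $Qu\in{\rm H}_0^1(\Omega)$ be $u$ minus the harmonic extension of $\gamma u$. Define $W=W(z):X\to X^*$ by
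$$
\langle Wu,v\rangle:=\int_\Omega\left(\nabla Qu\cdot\overline{\nabla Qv}-\Pi u\cdot\overline{\Pi v}+zu\bar v\right)dx .
$$
For a potential, let $X:=L^2(\R^3;|V|dx)$, $X^*:=|V|X$, and $W:=V$. If $\sG$ is $R_0(z)$ or $G(\kappa)$, regarded as a map from $X^*$ to $X$, define the \emph{transition operator}
\begin{equation}\label{trans}
\cV[\sG]:=\begin{cases}\gamma^*(\gamma\sG\gamma^*)^{-1}\gamma&\text{for }H_+,\\ W(I+\sG W)^{-1}&\text{for }H_-\text{ and }H_V,\end{cases}
\end{equation}
whenever the inverse exists. For real $z$ we have $W=W^*$, so that $\cV=\cV[\sG]$ satisfies
\begin{equation}\label{opt}
\Im\cV=-\cV(\Im\sG)\cV^*=-\cV^*(\Im\sG)\cV .
\end{equation}
The formulas for $R(z)$ below are applied to compactly supported functions on $\omex$, and the result is restricted to $\omex$.

\begin{proposition}\label{p1}
Let $H$ be $H_\pm$ or $H_V$. The inverse in \eqref{trans} with $\sG=R_0(z)$ exists for $z\in\C_+$ and extends meromorphically across $\R\setminus\cL$, and
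\begin{equation}\label{res0}
R(z)=R_0(z)-R_0(z)\cV[R_0(z)]R_0(z).
\end{equation}
For bounded $U$, the spectral measure $\one_UP_c\one_{dE}(H)\one_U$ has a real-analytic density on $\R\setminus\cL$, equal to $\pi^{-1}\one_U\Im R(E+i0)\one_U$ away from the poles.
\end{proposition}

Now let $H$ be repulsive or attractive, and write $\cV(\kappa):=\cV[G(\kappa)]$. Let $X_q$ be the closure of $J\cF$ in $X$. Given a Hilbert norm on $X$, define $T$ in $\cF$ by $\|T^{1/2}f\|=\|Jf\|_X$. The map $J:\cF\to X_q$ is injective with dense range. Its polar decomposition identifies $X_q$ with $\cF$, and this map with $T^{1/2}$.

\begin{proposition}\label{p2}
The space $X$ has an equivalent Hilbert norm, rotation invariant if $H$ is, with the following property. If $\cV(0)$ exists, then for small $\kappa$
\begin{equation}\label{eff}
\cT(\kappa):=\pm J^*\cV(\kappa)J=T^{1/2}(I+\sC(\kappa))T^{1/2},
\end{equation}
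where $\sC(\kappa)$ is compact and holomorphic in $\kappa$. Moreover, for $z\in\C_+$ the resolvent $R(z)$ equals
\begin{equation}\label{res}
\cR(\kappa):=G-G\cV G+\Psi(\kappa)\left(\sigma\pm\cT(\kappa)\right)^{-1}\Psi'(\kappa)
\end{equation}
whenever this inverse exists. Here $\Psi:=(I-G\cV)J$ and $\Psi':=J^*(I-\cV G)$.
\end{proposition}

We say that $\Lambda_q$ is \emph{regular} for $H$ if $\cV(0)$ exists and $I+\sC(0)$ is invertible.

\begin{proposition}\label{p3}
{\rm (i)} For every obstacle and every $q$, the set of those $b$ for which $\Lambda_q$ is not regular for $H_+$ or for $H_-$ is finite in each bounded interval.

{\rm (ii)} For given $V_0$, $b$ and $q$, the same holds for the set of those $\alpha$ for which $\Lambda_q$ is not regular for $H_{\alpha V_0}$.

{\rm (iii)} If $H$ is repulsive, then $\Lambda_0$ is always regular.
\end{proposition}

We prove Propositions \ref{p1} and \ref{p2} in Subsection \ref{ss41}, and Proposition \ref{p3} in the Appendix.

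\section{Main Results}\label{s3}
Let $\cO\subset\C$ be the projection of $\Omega$ along the field, and $K:=\overline\cO$. Let $g$ be the Green function, with pole at infinity, of the unbounded component of $\C\setminus K$, extended by zero. Since $K$ is a continuum, $g$ is continuous on $\C$. Put
$$
g(U):=\sup_{x\in U}g(x_\perp),\qquad \Phi(t):=\frac{|\ln t|}{\ln|\ln t|},
$$
for $t>0$ large or small.

\begin{theorem}\label{t1}
Let $U\subset\omex$ be bounded and open, with $g(U)>0$. Let $\chi\in C_0^\infty(\R;\R)$, and assume that the Landau levels in ${\rm supp}\,\chi$ are regular for $H$.

{\rm (i)} Let $H$ be repulsive and $\chi(\Lambda_q)\ne0$ for some $q$. Alternatively, let $H$ be attractive, $\chi(\Lambda_0)\neq0$, and ${\rm supp}\,\chi\subset(-\infty,\Lambda_1)$. Then
\begin{equation}\label{law1}
\ln\|\one_U\cE_\chi(t)\one_U\|=-\ln t+\left(g(U)+o(1)\right)\Phi(t),\qquad t\to\infty .
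\end{equation}

{\rm (ii)} Let $H$ be attractive and invariant under rotations about the $x_3$-axis. Assume that the points of $\overline\Omega$ farthest from this axis form a single circle. If $\chi(\Lambda_q)\ne0$ for some $q\ge1$, then
\begin{equation}\label{law2}
\ln\|\one_U\cE_\chi(t)\one_U\|=-\tfrac23\ln t+\left(\tfrac23g(U)+o(1)\right)\Phi(t),\qquad t\to\infty .
\end{equation}

The upper bounds in \eqref{law1} and \eqref{law2} remain true if $g(U)=0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $H$ be repulsive or attractive, let $\Lambda_q$ be regular, and let $U$ be as in Theorem \ref{t1}. Then
\begin{equation}\label{law3}
\ln\|\one_UR(\Lambda_q+\lambda+i0)\one_U\|=\left(g(U)+o(1)\right)\Phi(|\lambda|)
\end{equation}
as $\lambda\downarrow0$. If $H$ is repulsive, \eqref{law3} also holds as $\lambda\uparrow0$.
\end{theorem}

The next result needs no assumption on sign, symmetry or regularity.

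\begin{theorem}\label{t3}
Let $b>0$, and let $H$ be $H_\pm$ or any $H_V$. Let $U$ be the intersection of $\omex$ with an open ball centred at the origin which contains $\overline\Omega$, or ${\rm supp}\,V$. If $\chi(\Lambda_q)\neq0$ for some $q$, then
$$
\int_0^\infty\|\one_U\cE_\chi(t)\one_U\|\,dt=\infty .
$$
\end{theorem}

Finally, the projection $P_c$ cannot be omitted even for non-negative potentials.

\begin{theorem}\label{t4}
For every non-empty open interval $\mathcal I\subset(b,\infty)$ there exists $V\in C_0^\infty(\R^3)$, $V\geq0$, such that $H_0+V$ has an eigenvalue in $\mathcal I$.
\end{theorem}

{\em Remarks}: (i) If $\Omega=\{|x|<a\}$ and $U=\{a<|x|<r\}$, then $g(U)=\ln(r/a)$. The norms in \eqref{law1} and \eqref{law2} are then, respectively,
$$
t^{-1}(r/a)^{(1+o(1))\Phi(t)}\qquad\text{and}\qquad t^{-2/3}(r/a)^{(2/3+o(1))\Phi(t)} .
$$

(ii) The powers have a simple origin. The $n$th channel at $\Lambda_q$ sees the perturbation as a 1D point interaction, whose strength is of the order of the $n$th eigenvalue $\nu_n$ of $T$. The weight of this channel in $U$ is roughly $\nu_ne^{2ng(U)}$. Its amplitude decays like $t^{-1/2}$ until $t\approx\nu_n^{-2}$, and like $t^{-3/2}$ afterwards. At each time the channels with $\nu_n\approx t^{-1/2}$ dominate, which gives $t^{-1}$. In case (ii), each channel also binds a state at a distance of order $\nu_n^2$ below $\Lambda_q$. This state leaks into the lower Landau levels after a time of roughly $\nu_n^{-3}$, which gives $t^{-2/3}$.

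(iii) By \cite[Theorem 3.1]{BR}, the spectral shift function $\xi$ of an obstacle satisfies $|\xi(\Lambda_q+\lambda)|\sim\frac14\Phi(\lambda)$ as $\lambda\downarrow0$. Thus \eqref{law3} says that the localized resolvent grows like $\exp\left((4g(U)+o(1))|\xi|\right)$.

(iv) We do not determine the rate at non-regular levels, for potentials which change sign, or for attractive non-symmetric perturbations at the levels $\Lambda_q$, $q\geq1$. In these cases we prove only the lower bound of Theorem \ref{t3}.

\medskip
We now place these results in the literature. For a threshold of finite multiplicity, the theory going back to Jensen and Kato \cite{JK} expands the resolvent in powers of $\kappa$. The generic decay is then $t^{-3/2}$, and $t^{-1/2}$ occurs when there is a threshold resonance. See \cite{CD} for waves on manifolds with cylindrical ends. In a constant magnetic field, Melgaard \cite{Me} obtained such resolvent expansions at $\Lambda_0$ for axisymmetric potentials and a \emph{fixed} angular momentum. Theorem \ref{t3} shows that the rate $t^{-3/2}$ never holds for the full operator. We know of no earlier determination of the actual rate.

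The threshold singularities of the spectral shift function were found in \cite{FR} for potentials and in \cite{BR} for obstacles. The accumulation of resonances at the Landau levels was proved in \cite{BBR1,BBR2} and \cite{BS}, respectively. The papers \cite{BBR2,BS} make an invertibility assumption of the same nature as regularity, and Proposition \ref{p3}(ii) is the counterpart of the genericity statement of \cite{BBR2}. These works locate the resonances in narrow sectors and count them. For the dynamics one also needs the size of the corresponding states, and in case (ii) the widths of the resonances, which we obtain in Lemma \ref{lw}. From this circle of ideas we use the eigenvalue asymptotics of Filonov and Pushnitski \cite{FP}, and Lemma \ref{linv} adapts a compactness argument of \cite{BBR2}.

Bony, Bruneau and Raikov proved in \cite{BBR1} that $H_0+V$ has no eigenvalues outside $\cL$ if $V\geq0$ is small. In \cite[Subsection 3.1]{BBR3} they conjectured that there are no eigenvalues for general $V\geq 0$, and listed this as an open problem. Theorem \ref{t4} gives a negative answer. Its proof recovers the potential from the eigenfunction, in the manner of von Neumann and Wigner. It cancels the radiation of several cavities by interference, an idea familiar from \cite{FW}.

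\section{Proofs of the auxiliary results}\label{s4}
\subsection{Proof of Propositions \ref{p1} and \ref{p2}}\label{ss41}
For obstacles we compare with the case $b=z=0$. Let $G_0$ be the Newton potential, and let $W_0$ be the corresponding operator $W$, so that $\langle W_0u,u\rangle=-\|\nabla(I-Q)u\|^2_{L^2(\Omega)}$.

The single layer operator $\gamma G_0\gamma^*$ is an isomorphism. The quadratic form of $\gamma^*(\gamma G_0\gamma^*)^{-1}\gamma$ at $u$ is the Dirichlet integral over $\R^3$ of the decaying harmonic extension of $\gamma u$. The form of $-\Delta+W_0$ is $\|\nabla u\|^2_{L^2(\omex)}+\|\nabla Qu\|^2_{L^2(\Omega)}$, which is coercive on $\dot{\rm H}^1(\R^3)$ because $\omex$ is connected. Hence $I+G_0W_0$ is invertible, and
$$
W_0(I+G_0W_0)^{-1}=W_0-W_0(-\Delta+W_0)^{-1}W_0\leq W_0 .
$$
So in both cases the operator $\cV_0$, defined by \eqref{trans} at $b=z=0$, exists, is symmetric, and satisfies
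\begin{equation}\label{v0}
\pm\langle\cV_0u,u\rangle\geq\|\nabla(I-Q)u\|^2_{L^2(\Omega)} .
\end{equation}
We equip $X$ with the equivalent norm
$$
\|u\|_X^2:=\pm\langle\cV_0u,u\rangle+\|\nabla Qu\|_{L^2(\Omega)}^2+\|u\|_{L^2(\Omega)}^2 .
$$

If $\sG$ is $R_0(z)$ or $G(\kappa)$, then $\Delta(\sG-G_0)$ maps $X^*$ into $L^2_{\rm loc}$. Hence $\sG-G_0:X^*\to X$ is compact, and so is $W-W_0:X\to X^*$. Therefore the operators inverted in \eqref{trans} are Fredholm of index zero, and $\cV[\sG]-\cV_0$ is compact. The elements of $X_q$ solve $-\Delta_Au=\Lambda_qu$ in $\Omega$, so $Q:X_q\to{\rm H}^1_0(\Omega)$ is compact. This proves \eqref{eff} for obstacles. For potentials, $\sG V$ is compact in $X$. If $V$ is definite, then $\pm\langle\cV u,v\rangle=((I+GV)^{-1}u,v)_X$, which again gives \eqref{eff}.

Let $z\notin\R$, $h\in L^2_{\rm comp}(\omex)$, $\mu\in X^*$, and $u=R_0(z)(h-\mu)$. Then $u_{|\omex}=R(z)h$ provided that
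\begin{equation}\label{cond}
\mu\in{\rm Ran}\,\gamma^*\text{ and }\gamma u=0\quad\text{for }H_+,\qquad\quad \mu=Wu\quad\text{for }H_-,\ H_V .
\end{equation}
For $H_+$ and $H_V$ this is clear. For $H_-$, test $(H_0-z)u+Wu=h$ against functions $v$ with $Qv=0$; their restrictions to $\omex$ fill the form domain of $H_-$.

If $h=0$, then \eqref{cond} forces $\mu=0$. Indeed, for $H_+$ we get $\Im z\,\|u\|^2=0$, and for $H_V$ we get $(H_V-z)u=0$. For $H_-$ we get $u=0$ in $\omex$, and then $Qu=0$, so that $u=0$. Thus the inverse in \eqref{trans} exists for $\sG=R_0(z)$, and the analytic Fredholm theorem gives its continuation. The choice $\mu=\cV[R_0]R_0h$ satisfies \eqref{cond}, which proves \eqref{res0}.

Since $\|R(z)\|\le1/|\Im z|$, a real pole $E_0\notin\cL$ of $\one_UR\one_U$ is simple, with polar part $(E_0-z)^{-1}\one_U\one_{\{E_0\}}(H)\one_U$. Stone's formula now gives the assertion on the density.

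To prove \eqref{res}, set
$$
f:=(\sigma+J^*\cV J)^{-1}J^*(I-\cV G)h,\qquad v:=Gh+Jf,\qquad \mu:=\cV v,\qquad u:=v-G\mu .
$$
Then $\sigma f=J^*(h-\mu)$, so $u=R_0(z)(h-\mu)$ by \eqref{split}. Condition \eqref{cond} holds by \eqref{trans}, and $u=\cR(\kappa)h$. \qed

\medskip
If $q=0$, then \eqref{split} holds for all small $\kappa$ with $\Re\kappa>0$. In that case $\cR(\kappa)=R(z)$ for $\Im z<0$ as well.

\subsection{The operator $T$ and the Green function}\label{ss42}
Let $\phi:=b|\zeta|^2/4$. The elements of $\cF$ are the functions
\begin{equation}\label{fock}
f=c_qe^{-\phi}(\partial_\zeta-b\bar\zeta/2)^qF,\qquad
\|f\|^2=\int_\C|F|^2e^{-2\phi}=\frac{2\pi}b\sum_n(2/b)^nn!\,|F_n|^2,
\end{equation}
where $F=\sum F_n\zeta^n$ is entire and $c_q$ is a constant. Since $F$ is a constant multiple of $\partial_{\bar\zeta}^q(e^\phi f)$, the mean value property gives
\begin{equation}\label{mv}
\sup_D|F|\leq C\|f\|_{L^2(D')}
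\end{equation}
for $D$ compact and $D'\supset D$ open. Together with Cauchy's estimates, this yields
\begin{equation}\label{comp}
C^{-1}\sup_{K'}|F|\leq\|T^{1/2}f\|\leq C\sup_{K''}|F|
\end{equation}
for every compact $K'\subset\cO$ and every neighbourhood $K''$ of $K$.

By Beurling's estimate, the Green function of a continuum $K'$ satisfies $g_{K'}\leq C({\rm dist}(\cdot,K')/{\rm diam}\,K')^{1/2}$. Hence, for each $\eps>0$, there is a Lipschitz domain with closure $K'\subset\cO$ such that $g_{K'}\le\eps$ on $K$. By the maximum principle,
\begin{equation}\label{beur}
g_{K'}\leq g+\eps\quad\text{on }\C .
\end{equation}
In particular, the logarithmic capacity ${\rm Cap}\,K$ can be approximated by capacities of Lipschitz domains from inside, as well as from outside.

For a bounded Lipschitz domain $\cO'$, the $n$th eigenvalue $\nu_n'$ of $p_0\one_{\cO'}p_0$ satisfies $(n!\,\nu_n')^{1/n}\to\frac b2({\rm Cap}\,\cO')^2$ by \cite[Lemma 2]{FP}. By \eqref{comp} and the mini-max principle, $T$ is therefore compact, and its eigenvalues $\nu_0\geq\nu_1\geq\dots>0$ satisfy
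\begin{equation}\label{ev}
\ln\nu_n=-n\ln n+\mathfrak cn+o(n),\qquad \mathfrak c:=1+\ln\left(\tfrac b2({\rm Cap}\,K)^2\right).
\end{equation}

From now on $s\downarrow0$, and
$$
N:=\Phi(s),\qquad \Theta_s:=(s+T)^{1/2}.
$$
Note that $e^{O(N)}=s^{o(1)}$, and that $n!=s^{-c+o(1)}$ if $n\sim cN$. By \eqref{ev}, the last index $n$ with $\nu_n\geq s$ satisfies $n\sim N$ and $\nu_n=se^{o(N)}$.

In the next two lemmas, $U\subset\R^3$ is bounded and open, and
$$
\cT_*=T^{1/2}(I+\sC_*)T^{1/2},
$$
where $\sC_*$ is a fixed compact operator such that $I+\sC_*$ is invertible.

\begin{lemma}\label{lg}
{\rm (i)} We have $\|\one_UJ\Theta_s^{-1}\|\leq e^{(g(U)+o(1))N}$.

{\rm (ii)} Let $g(U)>0$, and let $f=f_s\in\cF$ satisfy
$$
\|T^{1/2}f\|=1,\qquad\|f\|\leq s^{-1/2-o(1)},\qquad\|\cT_*f\|\leq s^{1/2-o(1)} .
$$
Then $\|\one_UJf\|\geq e^{(g(U)-o(1))N}$.
\end{lemma}

\begin{proof}
Let $\|T^{1/2}f\|\leq1$ and $\|f\|\leq s^{-1/2-o(1)}$, and let $P$ be the Taylor polynomial of $F$ of degree $n$. By \eqref{fock}, we have $|F-P|\leq C_r^n(n!)^{-1/2}\|f\|$ for $|\zeta|\leq r$. So we can choose $n=n(s)\sim N$ such that $F-P\to0$ locally uniformly. By \eqref{comp}, $P$ is bounded on each compact $K'\subset\cO$. The Bernstein--Walsh inequality $|P|\leq e^{ng_{K'}}\sup_{K'}|P|$ (see \cite[Section 5.5]{Ra}) and \eqref{beur} give
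\begin{equation}\label{bw}
|P|\leq e^{n(g+o(1))}\quad\text{uniformly on }\C .
\end{equation}
Cauchy's estimates and the continuity of $g$ now imply (i).

Suppose that (ii) fails. Then $\|\one_UJf\|\leq e^{(g(U)-\delta)N}$ along a sequence $s\to0$, for some $\delta\in(0,g(U))$. Take a small closed disc $D$ in the projection of $U$ on which $g>g(U)-\delta/2$. The function $n^{-1}\ln|P|-g$ is subharmonic in $\{g>0\}\cup\{\infty\}$. It is at most $o(1)$ everywhere by \eqref{bw}, and at most $-\delta/3$ on $D$ by \eqref{mv}. By the two-constants theorem, there exists $\eta\in(0,1/4)$, independent of $s$, such that
$$
|P|\leq e^{(1-4\eta)n}\quad\text{on }\{g=1\}.
$$

Expand $P$ in the Faber polynomials of the continuum $\{g=0\}$ (see \cite[Chapter I]{Ga}). The $k$th coefficient is at most $e^{-k}\sup_{\{g=1\}}|P|$ in modulus, and the $k$th polynomial is $O(e^{\eta k})$ on $\{g\leq\eta\}$. Let $P_1$ be the partial sum of degree $n_1:=\lfloor(1-\eta)N\rfloor$. Then
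$$
\sup_{\{g\leq\eta\}}|P-P_1|\leq Ce^{(1-4\eta)n-(1-\eta)n_1}\to0 .
$$
Let $f_1\in\cF$ correspond to $P_1$. By \eqref{comp}, $T^{1/2}(f-f_1)\to0$. In particular, $P_1$ is bounded on a fixed disc, so its coefficients are $e^{O(N)}$. Hence \eqref{fock} gives $\|f_1\|\leq s^{-(1-\eta)/2-o(1)}$. With $u:=T^{1/2}f$, we obtain
$$
\langle(I+\sC_*)u,u\rangle=\langle\cT_*f,f_1\rangle+o(1)\to0 .
$$
On the other hand, $T^{1/2}(I+\sC_*)u\to0$, and $T^{1/2}$ has dense range. So $u\to0$ weakly, and $\sC_*u\to0$. Then $\langle(I+\sC_*)u,u\rangle\to1$, a contradiction.
\end{proof}

\begin{lemma}\label{lm}
Let the bounded operators $M=M_s$ commute with $\cT_*$, and satisfy
\begin{equation}\label{m1}
\|\Theta_sM\Theta_s\|\leq s^2e^{o(N)},\qquad\|\Theta_s\cT_*M\Theta_s\|\leq s^3e^{o(N)} .
\end{equation}
Then $\|\one_UJMJ^*\one_U\|\leq s^2e^{(2g(U)+o(1))N}$. Equality holds if, in addition, $g(U)>0$ and
\begin{equation}\label{m2}
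\|T^{1/2}MT^{1/2}\|\geq s^2e^{-o(N)} .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lg}(i). For the lower bound, choose a unit vector $u$ with $\|T^{1/2}MT^{1/2}u\|\geq s^2e^{-o(N)}$. By \eqref{m1} and $\|\Theta_s^{-1}\|\leq s^{-1/2}$, the vector $MT^{1/2}u$, after normalization, satisfies the hypotheses of Lemma \ref{lg}(ii). Hence
$$
\|T^{1/2}M^*J^*\one_U\|=\|\one_UJMT^{1/2}\|\geq s^2e^{(g(U)-o(1))N}.
$$
Choose a unit vector $h$ at which the first norm is attained up to a factor $2$. We have $\|\Theta_s^{-1}J^*\one_Uh\|\leq s^{-o(1)}$. So the normalized vector $M^*J^*\one_Uh$ satisfies the hypotheses of Lemma \ref{lg}(ii) with $\cT_*^*$ in place of $\cT_*$. This gives a second factor $e^{(g(U)-o(1))N}$.
\end{proof}

\subsection{The effective Hamiltonian}
Assume that $\Lambda_q$ is regular. Put $\cT:=\cT(0)$, $\sC:=\sC(0)$, and $\sC':=(I+\sC)^{-1}-I$. For $\theta>0$ set
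$$
\Sigma_\theta:=\{w\in\C\setminus\{0\}\,|\,{\rm dist}(-w,{\rm spec}\,T)\geq\theta|w|\}.
$$

\begin{lemma}\label{linv}
As $w\to0$ in $\Sigma_\theta$, the operator $\cT+w$ is invertible, and
\begin{equation}\label{inv}
\Theta_{|w|}(\cT+w)^{-1}\Theta_{|w|}=(T+|w|)(T+w)^{-1}+\sC'+o(1)=O(1)
\end{equation}
in norm. If $\pm\kappa\in\Sigma_\theta$ is small, then $\cR(\kappa)$ exists. For every $\eps>0$ we have, between bounded sets,
\begin{equation}\label{exp}
\cR(\kappa)=(G-G\cV G)_{|\kappa=0}+\Psi(0)(\kappa\pm\cT)^{-1}\Psi'(0)+O(|\kappa|^{1-\eps})=O(|\kappa|^{-\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_{|w|}$, $D=T^{1/2}\Theta^{-1}$, and $Y=(T+w)(T+|w|)^{-1}$. Then
$$
\Theta^{-1}(\cT+w)\Theta^{-1}=Y+D\sC D,\qquad \|Y^{-1}\|\leq1+2/\theta .
$$
Since $T$ is injective, the operators $D$, $Y^{-1}$ and $(Y^{-1})^*$ tend strongly to $I$. Their products with compact operators therefore converge in norm, and
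$$
(Y+D\sC D)^{-1}=(I+\sC+o(1))^{-1}Y^{-1}=Y^{-1}+\sC'+o(1).
$$
This is \eqref{inv}.

Now take $w=\pm\kappa$. We have $\Theta^{-1}(\sigma\pm\cT(\kappa)-\kappa\mp\cT)\Theta^{-1}=O(|\kappa|)$. Moreover, $\Psi-J=-G\cV J$ factors through $T^{1/2}$, so that
\begin{equation}\label{psi}
\|\one_U(\Psi(\kappa)-J)f\|\leq C\|T^{1/2}f\|,\qquad\|\one_U(\Psi(\kappa)-\Psi(0))f\|\leq C|\kappa|\,\|T^{1/2}f\| .
\end{equation}
The same estimates hold for $(\Psi')^*$. Combining these bounds with \eqref{inv} and Lemma \ref{lg}(i), we get \eqref{exp}.
\end{proof}

\begin{lemma}\label{leig}
For small $s$, the operator $\cT$ has an eigenvalue $\mu$ with $|\mu|=se^{o(N)}$ and $|\arg\mu|\leq\pi/8$.
\end{lemma}

\begin{proof}
By Lemma \ref{linv}, all small eigenvalues of $\cT$ lie in this sector. Let $n$ be the last index with $\nu_n\geq s$. By \eqref{ev}, $\ln\nu_j$ changes by $n+o(n)$ when $j$ moves from $n$ by $\lfloor n/\ln n\rfloor$ in either direction. So on each side of $n$, within this distance, there is a gap $\nu_j\geq4\nu_{j+1}$. Using the nearest such gaps, we find radii $r_1<\nu_n<r_2$ with $r_i=se^{o(N)}$, such that both circles $|w|=r_i$ lie in $\Sigma_{1/2}$. On these circles \eqref{inv} gives
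$$
T^{1/2}(\cT+w)^{-1}T^{1/2}=T(T+w)^{-1}+\sC'+o(1).
$$
The mean of the right-hand side over $|w|=r_i$ is $\one_{(r_i,\infty)}(T)+\sC'+o(1)$. If $\cT$ had no eigenvalue with $r_1\le|\mu|\le r_2$, the two means would coincide by Cauchy's theorem. Then the non-zero projection $\one_{(r_1,r_2)}(T)$ would have norm $o(1)$, which is impossible.
\end{proof}

\subsection{Widths of the resonances}
The space ${\rm Ran}\,p_j$ has an orthonormal basis $\{e_{j,m}\}_{m\geq-j}$, where $e_{j,m}$ has angular momentum $m$. For $m\geq0$,
\begin{equation}\label{basis}
e_{j,m}=\beta_{j,m}\,\zeta^m\,\frac{{\rm L}_j^{(m)}(2\phi)}{{\rm L}_j^{(m)}(0)}\,e^{-\phi},\qquad
\beta_{j,m}^2:=\frac b{2\pi}\binom{m+j}j\frac{(b/2)^m}{m!} .
\end{equation}
The quotient of Laguerre polynomials tends to $1$ in $C^1_{\rm loc}$ as $m\to\infty$.

Let $H$ be as in Theorem \ref{t1}(ii), and let $\Lambda_q$, $q\geq1$, be regular. After a translation, the extremal circle is $\{|\zeta|=a,\ x_3=0\}$, and $g=\ln^+(|\zeta|/a)$. The operators $T$ and $\sC(\kappa)$ commute with the rotations. So, writing $e_m:=e_{q,m}$, we have
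$$
Te_m=\tau_me_m,\qquad(\sigma-\cT(\kappa))e_m=d_m(\kappa)e_m,\qquad d_m(\kappa):=\sigma-\tau_m(1+\epsilon_m(\kappa)).
$$
Here $\epsilon_m\to0$ uniformly in a fixed disc around $0$, because $\sC(\kappa)$ is compact. Also $d_m(0)\neq0$ for all $m$, by regularity. Since $\|\zeta^m\|_X=a^me^{o(m)}$, formula \eqref{basis} shows that $\tau_m$ obeys the asymptotics \eqref{ev}, and that
\begin{equation}\label{em}
\|\one_UJe_m\|\leq\tau_m^{1/2}e^{(g(U)+o(1))m}.
\end{equation}

\begin{lemma}\label{lw}
There exist $m_0$ and $\delta_0>0$ such that, for $m\geq m_0$, the function $d_m$ has exactly one zero $\kappa_m$ in the disc $|\kappa|\leq\delta_0$, and $|d_m'-1|\le1/2$ in this disc. As $m\to\infty$,
$$
\kappa_m\sim\tau_m,\qquad\Im\kappa_m\asymp\tau_m^2/m .
$$
Consequently, $z_m:=\Lambda_q-\kappa_m^2$ satisfies $-\Im z_m\asymp\tau_m^3/m$.
\end{lemma}

\begin{proof}
We have $d_m'=1+O(|\kappa|+\tau_m)$. Together with Rouch\'e's theorem, this gives all the claims except the one on $\Im\kappa_m$. For small real $\kappa$, \eqref{opt} and \eqref{imr} give
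\begin{equation}\label{fgr}
-\Im d_m(\kappa)=\sum_{j<q}\sum_\pm\frac1{4k_j}\left|\langle\cV(\kappa)Je_m,\,e_{j,m}e^{\pm ik_jx_3}\rangle\right|^2 .
\end{equation}

Put $v_m:=\zeta^m/\|\zeta^m\|_X$. For an obstacle, $\|v_m\|_{L^2(\Omega)}=O(1/m)$, and the measures $|\nabla v_m|^2\one_\Omega\, dx$ concentrate on the extremal circle. For a potential, the measures $|v_m|^2|V|\,dx$ concentrate there. Hence $\|\psi v_m-v_m\|_X\to0$, uniformly for $\psi$ in a bounded subset of $C^1$ with $\psi=1$ on that circle. By \eqref{basis}, it follows that
$$
e_{j,m}e^{\pm ik_jx_3}=\sqrt2\,\frac{\beta_{j,m}}{\beta_{q,m}}\left(Je_m+o(\tau_m^{1/2})\right)\quad\text{in }X,
$$
uniformly in $\kappa$. Also, $\langle\cV Je_m,Je_m\rangle=-\tau_m(1+o(1))$, and $\beta_{j,m}^2/\beta_{q,m}^2\asymp m^{j-q}$. Therefore the sum in \eqref{fgr} is $\asymp\tau_m^2/m$. It remains to take the imaginary part in
$$
0=d_m(\kappa_m)=d_m(\Re\kappa_m)+i(1+o(1))\Im\kappa_m .\qedhere
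$$
\end{proof}

\section{Proofs of the main results}\label{s5}
\subsection{Proof of Theorem \ref{t2}}
Put $s:=|\lambda|^{1/2}$, so that $2N\sim\Phi(|\lambda|)$. The number $w=\pm\kappa$ equals $\mp is$ if $\lambda>0$, and equals $s$ in the repulsive case with $\lambda<0$.

Let $\varrho:=\|\one_UJ\Theta_s^{-1}\|$. Apply Lemma \ref{lg}(ii), with $\cT_*=T$, to an eigenvector of $T$ with eigenvalue $se^{o(N)}\geq s$. Together with Lemma \ref{lg}(i), this gives $\varrho=e^{(g(U)+o(1))N}$. By \eqref{inv}--\eqref{psi},
$$
\one_U\cR(\kappa)\one_U=\pm\one_UJ(\cT+w)^{-1}J^*\one_U+O(\varrho)=O(\varrho^2).
$$

For the lower bound, choose a unit vector $h$ such that $v:=\Theta_s^{-1}J^*\one_Uh$ has norm at least $\varrho/2$. The component of $v$ along each fixed eigenvector of $T$ stays bounded, while $\varrho\to\infty$. So $v/\|v\|\to0$ weakly, and $\|\sC'v\|=o(\|v\|)$. The numbers $(\nu+s)/(\nu+w)$, $\nu\geq0$, have modulus at least $1$ and lie in one quadrant. Hence \eqref{inv} gives
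$$
|\langle(\cT+w)^{-1}J^*\one_Uh,J^*\one_Uh\rangle|\geq c\varrho^2 ,
$$
which proves \eqref{law3}. \qed

\subsection{The contribution of one level in Theorem \ref{t1}(i)}\label{ss52}
By Proposition \ref{p1}, a cut-off supported away from $\cL$ contributes $O(t^{-\infty})$. So let $\chi$ be supported in $|E-\Lambda_q|<\delta^2$, with $\delta$ small. Let $\tilde\chi\in C_0^\infty(\{|z-\Lambda_q|<\delta^2\})$ be an extension of $\chi$ with $\bar\partial\tilde\chi=O(|\Im z|^\infty)$. In this subsection and the next, operator estimates are understood between bounded sets.

Let $H$ be repulsive. By Lemma \ref{linv}, $\cR(\kappa)$ is holomorphic and $O(|\kappa|^{-\eps})$ for small $\kappa\ne0$ with $|\arg\kappa|\leq3\pi/4$. In particular, $H$ has no eigenvalues near $\Lambda_q$. For real $\lambda$ and $\eps>0$ we have
$$
\frac1{2\pi i}\int_\R\frac{e^{-itE}\chi(E)}{\lambda-E-i\eps}\,dE=\frac1{2\pi}\int_0^\infty e^{-i\tau\lambda-\eps\tau}\hat\chi(t-\tau)\,d\tau,
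\qquad \hat\chi(\tau):=\int_\R e^{-i\tau E}\chi(E)\,dE .
$$
As $\eps\downarrow0$, this converges, uniformly in $\lambda$, to $e^{-it\lambda}\chi(\lambda)+O(t^{-\infty})$. Hence
\begin{equation}\label{stone}
\cE_\chi(t)=\frac1{2\pi i}\int_\R e^{-itE}\chi(E)R(E+i0)\,dE+O(t^{-\infty}).
\end{equation}
Apply Stokes' formula in the two lower quadrants with vertex $\Lambda_q$. They correspond to $-3\pi/4<\arg\kappa<-\pi/2$ and $0<\arg\kappa<\pi/4$. The area integrals are $O(t^{-\infty})$, since $|e^{-itz}|=e^{-t|\Im z|}$ and $\|\cR\|$ is integrable there. The two sides of the ray $\Lambda_q-i\R_+$ form the line $\kappa=e^{i\pi/4}y$, $y\in\R$. We obtain
\begin{equation}\label{line}
\cE_\chi(t)=\frac{e^{-it\Lambda_q}}\pi\int_{-\delta}^\delta e^{-ty^2}\tilde\chi(\Lambda_q-iy^2)\,\cR(e^{i\pi/4}y)\,y\,dy+O(t^{-\infty}).
\end{equation}

Let $H$ be attractive and $q=0$. The spectrum below $\Lambda_0$ is pure point, and $R(\Lambda_0+k^2\pm i0)=\cR(\mp ik)$. So
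$$
\cE_\chi(t)=\frac1{2\pi i}\int_{\Lambda_0}^\infty e^{-itE}\chi(E)\left(\cR(-ik)-\cR(ik)\right)dE,\qquad k=\sqrt{E-\Lambda_0}.
$$
Move the path to $\Lambda_0-i\R_+$. Then $\kappa$ sweeps the sectors $-3\pi/4\le\arg\kappa\le-\pi/2$ and $\pi/4\le\arg\kappa\le\pi/2$, where Lemma \ref{linv} applies. This gives \eqref{line} again.

Insert \eqref{exp} into the integral in \eqref{line}. The constant term integrates to zero, and the substitution $y\mapsto-y$ shows that the sign in front of $\cT$ is immaterial. So, for every regular level and either sign, the first term on the right of \eqref{line} equals
\begin{equation}\label{asym}
\chi(\Lambda_q)e^{-it\Lambda_q}\,\Psi(0)M(t)\Psi'(0)+O(t^{-3/2+\eps}),
\end{equation}
where
$$
M(t):=\frac1\pi\int_{-\delta}^\delta e^{-ty^2}(e^{i\pi/4}y+\cT)^{-1}y\,dy .
$$

We check the hypotheses of Lemma \ref{lm} with $s=t^{-1/2}$ and $\cT_*=\cT$. By \eqref{inv},
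$$
\|\Theta_s(e^{i\pi/4}y+\cT)^{-1}\Theta_s\|\leq C\max(1,s/|y|).
$$
This gives the first bound in \eqref{m1}. The second one follows from $\cT(w+\cT)^{-1}=I-w(w+\cT)^{-1}$, since the term $I$ integrates to zero.

Next, let $\cT f=\mu f$, with $\mu$ as in Lemma \ref{leig}. Symmetrizing in $y$, we get $M(t)f=m_tf$, where
$$
m_t:=\frac{e^{-i\pi/4}}\pi\int_{-\delta}^\delta\frac{y^2e^{-ty^2}}{y^2+i\mu^2}\,dy .
$$
The denominators have arguments in $[0,3\pi/4]$, so $|m_t|\geq cs^3/(s^2+|\mu|^2)$. Since
$$
T^{1/2}M(t)T^{1/2}\,(I+\sC)T^{1/2}f=\mu m_t\,T^{1/2}f ,
$$
we obtain \eqref{m2}.

By \eqref{psi}, replacing $\Psi(0)$ and $\Psi'(0)$ in \eqref{asym} by $J$ and $J^*$ causes an error of norm at most $s^2e^{(g(U)+o(1))N}$. Since $2N\sim\Phi(t)$, Lemma \ref{lm} proves the upper bound in \eqref{law1} for the present $\chi$. It proves the lower bound if $\chi(\Lambda_q)\neq0$ and $g(U)>0$. If $\chi(\Lambda_q)=0$, the contribution of this level is $O(t^{-3/2+\eps})$.

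\subsection{The contribution of one level in Theorem \ref{t1}(ii)}\label{ss53}
Let $q\geq1$, and let $\chi$, $\tilde\chi$ be as above. Let $U^*$ be the union of the rotated copies of $U$, so that $g(U^*)=g(U)$. The operator $\one_{U^*}\cR(\kappa)\one_{U^*}$ is the orthogonal sum of its parts $\cR_m(\kappa)$ of angular momentum $m$.

Take $\delta<\delta_0$ so small that $d_m$ has no zeros in $|\kappa|\leq\delta$ for $-q\leq m<m_0$. By \eqref{res} and Lemma \ref{lw}, the parts $\cR_m$ with $m<m_0$ are holomorphic and uniformly bounded in this disc. For $m\geq m_0$,
$$
\|\cR_m(\kappa)\|\leq C+C|\kappa-\kappa_m|^{-1},
$$
and we may assume that $0<\arg\kappa_m<\pi/4$. Thus $H$ has no eigenvalues near $\Lambda_q$, and \eqref{stone} holds for each $m$ with a uniform remainder. The norms $\|\cR_m\|$ are integrable over the lower quadrants uniformly in $m$, so the area integrals in Stokes' formula are uniformly $O(t^{-\infty})$.

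We conclude that $\cE_\chi(t)$ is the sum of the right-hand side of \eqref{line}, which is $O(t^{-1+\eps})$, and of the residues
\begin{equation}\label{resid}
\sum_{m\geq m_0}a_m\,\Psi(\kappa_m)\,\langle\,\cdot\,,e_m\rangle e_m\,\Psi'(\kappa_m),\qquad
a_m:=\frac{2\kappa_m\tilde\chi(z_m)e^{-itz_m}}{d_m'(\kappa_m)} .
\end{equation}

Now put $s:=t^{-1/3}$. By Lemma \ref{lw}, $|a_m|\leq C\tau_m\exp(-c(\tau_m/s)^3/m)$. For fixed $\beta\geq0$ and $j\in\{0,1,2\}$, this implies
\begin{equation}\label{sup}
\sup_m\ \tau_m^{1+j}(s+\tau_m)e^{\beta m}\exp\left(-c(\tau_m/s)^3/m\right)\leq s^{2+j}e^{(\beta+o(1))N}.
\end{equation}
Indeed, for $m\leq(1+\eps)N$ the expression is at most $Cm^2s^{2+j}e^{\beta m}$. For $m>(1+\eps)N$ we have $\tau_me^{\beta m}\leq s$.

Let $M:=\sum_{m\ge m_0}a_m\langle\cdot,e_m\rangle e_m$. By \eqref{psi}, \eqref{em}, \eqref{sup} and the orthogonality in $m$, the operator \eqref{resid} differs from $JMJ^*$ by at most $s^2e^{(g(U)+o(1))N}$ on $U^*$. By \eqref{sup}, $M$ satisfies \eqref{m1} with $\cT_*=T$.

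If $\chi(\Lambda_q)\neq0$, take the first $m\ge m_0$ with $\tau_m\leq s$. Then $\tau_m=se^{-o(N)}$ and $t|\Im z_m|\leq C$, so that $|a_m|\geq c\tau_m$. This gives \eqref{m2}. Since $3N\sim\Phi(t)$, Lemma \ref{lm} proves \eqref{law2} for the present $\chi$.

If $\chi(\Lambda_q)=0$, then $\tilde\chi(z_m)=O(\tau_m^2)$. In that case \eqref{sup} with $j=2$ shows that \eqref{resid} is $O(t^{-4/3+\eps})$.

\subsection{End of the proof of Theorem \ref{t1}}
A partition of unity in the energy, together with Subsections \ref{ss52} and \ref{ss53}, gives the upper bounds for general $\chi$. It also gives the lower bounds when $\chi$ vanishes at all Landau levels but one. It remains to exclude cancellations between different levels.

Let $\chi(\Lambda_q)\neq0$, with $q\geq1$ in case (ii). Let $p$ be a real polynomial, of degree $d$, which equals $1$ at $\Lambda_q$ and vanishes at the other Landau levels in ${\rm supp}\,\chi$. Let $U'$ be open, with $\overline{U'}\subset U$ and $g(U')>0$. If $u=\cE_\chi(t)h$, then $\cE_{p\chi}(t)h=p(-\Delta_A)u$ in $U$. Interpolation and interior elliptic estimates give
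$$
\|p(-\Delta_A)u\|^2_{L^2(U')}\leq C\|u\|_{L^2(U)}\left(\|u\|_{L^2(U)}+\|\Delta_A^{2d}u\|_{L^2(U)}\right).
$$
With $\chi_1(E):=E^{2d}\chi(E)$, it follows that
$$
\|\one_{U'}\cE_{p\chi}\one_{U'}\|^2\leq C\|\one_U\cE_\chi\one_U\|\left(\|\one_U\cE_\chi\one_U\|+\|\one_U\cE_{\chi_1}\one_U\|\right).
$$
Use the lower bound on the left, and the upper bounds in the parentheses. We obtain the lower bound for $\|\one_U\cE_\chi\one_U\|$ with $2g(U')-g(U)$ in place of $g(U)$. Finally, let $g(U')\to g(U)$. \qed

\subsection{Proof of Theorem \ref{t3}}
Suppose that the integral is finite. Since $\cE_\chi(-t)=\cE_\chi(t)^*$, Fourier inversion shows that the density in Proposition \ref{p1} is bounded near $\Lambda_q$. We will show that it is not.

Let $B_2$ be the ball in the statement, and let $B_1$ be a smaller concentric ball which still contains $\overline\Omega$, or ${\rm supp}\,V$. Put $\beta_i:=\|e_{q,m}\|_{L^2(B_i)}$. By \eqref{basis}, $\beta_1\beta_2\to0$ and $\beta_2/\beta_1\to\infty$ as $m\to\infty$. Choose $k\in[\beta_1\beta_2,2\beta_1\beta_2]$ such that $E:=\Lambda_q+k^2$ is not a pole of $\cV[R_0]$.

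Write $R_0=R_0(E+i0)$ and $\cV=\cV[R_0]$, and set
$$
\psi^0:=e_{q,m}e^{ikx_3},\qquad\psi:=(I-R_0\cV)\psi^0,\qquad\varrho:=\|\psi\|_{L^2(U)} .
$$
By \eqref{res0} and \eqref{opt}, we have $\Im R(E+i0)=(I-R_0\cV)(\Im R_0)(I-R_0\cV)^*$. Hence \eqref{imr} yields
$$
\|\one_U\Im R(E+i0)\one_U\|\geq\varrho^2/(4k).
$$

Let $\omega\in C_0^\infty(B_1)$ equal $1$ near $\overline\Omega$, or near ${\rm supp}\,V$, and put $\mu:=[H_0,\omega]\psi$. By interior regularity, $\|\mu\|\leq C\varrho$. The function $\omega\psi$ has compact support, and $(H_0-E)\omega\psi=\mu-\cV\psi^0$. Therefore $\omega\psi=R_0(\mu-\cV\psi^0)$, that is,
$$
(1-\omega)\psi=\psi^0-R_0\mu .
$$
By \eqref{split}, $\|\psi^0-\sigma^{-1}JJ^*\mu\|_{L^2(B_2)}\leq C\varrho$. Projecting onto angular momentum $m$, we get
$$
\|e_{q,m}(e^{ikx_3}-c_m)\|_{L^2(B_2)}\leq C\varrho,\qquad
c_m:=\frac{\langle\mu,e_{q,m}\rangle}{2\sigma},\qquad|c_m|\leq\frac{C\varrho\beta_1}k .
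$$
If $|c_m|\leq1/2$, then $\varrho\geq c\beta_2$. Otherwise $\varrho\geq ck/\beta_1\geq c\beta_2$. In both cases $\varrho^2/k\geq c\beta_2/\beta_1\to\infty$. \qed

\subsection{Proof of Theorem \ref{t4}}
We may assume that $\overline{\mathcal I}\subset(\Lambda_q,\Lambda_{q+1})$. Call a function invariant if it is invariant under rotations about the $x_3$-axis. On such functions, $-\Delta_A$ acts as the real operator
$$
L:=-\Delta+b^2|x_\perp|^2/4,\qquad \inf{\rm spec}\,L=b .
$$
Take $p:=4q+5$ balls $D_i$, centred on the axis and with disjoint closures. Take them so large that the lowest Dirichlet eigenvalue of $L$ in each of them is below $\inf\mathcal I$. Let $D$ be their union, and let $\gamma$ be the trace on $\partial D$.

The Dirichlet part of Subsection \ref{ss41} does not use the connectedness of the obstacle. So we can fix $E\in\mathcal I$ such that $S:=\gamma R_0\gamma^*$ is invertible, where $R_0=R_0(E+i0)$, and such that $E$ is not a Dirichlet eigenvalue of $L$ in $D$.

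\smallskip
\emph{Step 1: an exterior solution in $L^2$ with a strict sign on each sphere.}
Let $\psi$ be one of the $2q+2$ functions $e_{j,0}e^{\pm ik_jx_3}$, $j\leq q$, and put $\eta_\psi:=(S^*)^{-1}\gamma\psi$. The function $\psi-R_0^*\gamma^*\eta_\psi$ solves $(L-E)u=-\gamma^*\eta_\psi$ and has zero trace, so it vanishes in $D$.

Let $\mathcal N$ be the real span of the real and imaginary parts of all the $\eta_\psi$. Then $n:=\dim\mathcal N<p$. For each $\eta\in\mathcal N$ there is a solution of $(L-E)u=-\gamma^*\eta$ which vanishes in $D$. If $\eta$ vanishes on one sphere $\partial D_i$, then $u$ is real-analytic in the connected set $\R^3\setminus\bigcup_{j\neq i}\overline{D_j}$. Hence $u=0$, and $\eta=0$.

Consequently, for each $i$, the linear map which sends a smooth real invariant function on $\partial D_i$ to the functional it defines on $\mathcal N$ is onto $\mathcal N^*$. So the image of the set of strictly positive functions is open. We can therefore choose strictly positive $h_i$ on $\partial D_i$ such that any $n$ of the $p$ resulting functionals are linearly independent. Each functional is then a linear combination of the others. Hence there exist real $c_1,\dots,c_p$, \emph{all non-zero}, such that $h:=\sum c_ih_i$ annihilates $\mathcal N$.

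Put $\mu:=\gamma^*S^{-1}h$. Then $\langle\mu,\psi\rangle=\langle h,\eta_\psi\rangle=0$ for each $\psi$ as above. So the components of $R_0\mu$ in the open channels have compact support in $x_3$, and $R_0\mu\in L^2(\R^3)$. The function $w:=\Re R_0\mu$ solves $(L-E)w=0$ outside $\overline D$, is smooth up to $\partial D$ from outside, and equals $c_ih_i$ on $\partial D_i$.

Redefine $w$ inside $D$ so that it becomes smooth and invariant on $\R^3$, with $c_iw>0$ on $\overline{D_i}$. Then $(L-E)w$ is supported in $\overline D$. Choose slightly larger concentric balls $D_i'$, with disjoint closures, such that $c_iw>0$ on $\overline{D_i'}$.

\smallskip
\emph{Step 2: correction of the sign.}
Let $v>0$ be the Dirichlet ground state of $L$ in $D_i'$, with eigenvalue $\lambda<E$. The function $\theta_i:=ve^{-\eps/v}$, extended by zero, is smooth and invariant. In $D_i'$ we have
$$
(L-E)\theta_i=e^{-\eps/v}\left(-\eps^2v^{-3}|\nabla v|^2-(E-\lambda)v+\eps\left(\lambda-b^2|x_\perp|^2/4\right)\right).
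$$
This is negative where $(E-\lambda)v>\eps\lambda$. At the remaining points, if $\eps$ is small, then $|\nabla v|\geq c$ by Hopf's lemma, and the first term in the parentheses is at most $-c'/\eps$. So $(L-E)\theta_i<0$ throughout $D_i'$ for small $\eps$.

Put $u:=w+\Lambda\sum_ic_i\theta_i$, with a large constant $\Lambda>0$. Then $c_iu>0$ and $c_i(L-E)u\leq0$ on $\overline{D_i'}$, while $(L-E)u=0$ outside these balls. Set $V:=-(L-E)u/u$ in $\bigcup D_i'$, and $V:=0$ elsewhere. Then $0\leq V\in C_0^\infty(\R^3)$, and the non-zero function $u\in L^2(\R^3)$ satisfies $(-\Delta_A+V)u=Eu$. Since $H_0$ is essentially self-adjoint on $C_0^\infty(\R^3)$, the function $u$ lies in its domain. \qed

\appendix
\section{Proof of Proposition \ref{p3}}
We use the meromorphic Fredholm theorem \cite[Proposition 4.1.4]{GL}. It states that a finitely meromorphic Fredholm family on a connected open set, invertible at one point, is invertible outside a closed discrete set, and has a finitely meromorphic inverse. Below, $G=G(0)$, $W=W(\Lambda_q)$, and $\cV=\cV(0)$.

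\subsection{Part (ii)}
The space $X_q$ does not depend on $\alpha$, and $I+\sC(0)$ is the compression to $X_q$ of $(I+\alpha GV_0)^{-1}$. This is a finitely meromorphic Fredholm family in $\alpha\in\C$, equal to $I$ at $\alpha=0$. The claim follows.

\subsection{Part (iii)}
For $q=0$, the part of $G$ in the lowest level is $p_0\otimes\frac12(\ell-|x_3-y_3|)$. On $\overline\Omega\times\overline\Omega$ the second factor coincides with the positive definite kernel $\frac12(\ell-|x_3-y_3|)_+$. The other levels contribute positive operators. Thus $\langle G\mu,\mu\rangle\geq0$ for $\mu\in X^*$, which settles the case of a potential.

If $\langle G\mu,\mu\rangle=0$, then $\mu$ lies in the lowest level, so that $\partial_{\bar\zeta}(e^\phi\mu)=0$. Since $\mu$ has compact support, $\mu=0$. Hence the Fredholm operator $\gamma G\gamma^*$ is positive definite, and $\langle\cV u,u\rangle\geq c\|\gamma u\|^2$. If $u\in X_0$ and $\gamma u=0$, then the extension of $u$ by zero satisfies $\partial_{\bar\zeta}(e^\phi u)=0$, so $u=0$. Therefore $I+\sC(0)$ is injective, and hence invertible.

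\subsection{Part (i): analyticity}
Put $\rho:=\sqrt b$. By scaling and magnetic translations, the kernel of $G-\ell JJ^*$ is
$$
e^{i\rho^2(x_2y_1-x_1y_2)/2}\,\rho\,\mathcal G(\rho(x-y)),
$$
where $\mathcal G$ is independent of $b$ and solves $(-\Delta+|x_\perp|^2/4-2q-1)\mathcal G=\delta_0$. The function $\mathcal G$ is real-analytic outside the origin. By Hadamard's construction of the elementary solution in odd dimension \cite{Ha}, near the origin we have
$$
\mathcal G(x)=\frac{\mathcal G_1(x)}{4\pi|x|}+\mathcal G_2(x),
$$
with $\mathcal G_1$, $\mathcal G_2$ real-analytic and $\mathcal G_1(0)=1$. The kernel of $JJ^*$ is entire in $b$ and vanishes at $b=0$.

Hence, on bounded sets and for $\rho$ in a complex neighbourhood of any interval $[0,\rho_0]$, the kernel of $G$ has the form $a_1(\rho,x,y)|x-y|^{-1}+a_2(\rho,x,y)$. Here the $a_i$ are smooth in $(x,y)$ and holomorphic in $\rho$. It follows that $G:X^*\to X$ is holomorphic in $\rho$ near $[0,\infty)$, and equals $G_0$ at $\rho=0$. The operator $W$ is a polynomial in $b$. By Subsection \ref{ss41}, $\cV$ is finitely meromorphic in $\rho$ near $[0,\infty)$, the difference $\cV-\cV_0$ is compact, and $\cV-\cV_0=O(\rho)$ as $\rho\to0$.

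Let $Z$ be the closure of the polynomials in $\zeta$ in ${\rm H}^{q+1}(\Omega)$. Define $\mathcal J_b:Z\to X$ by
$$
\mathcal J_bF:=e^{-\phi}(\partial_\zeta-b\bar\zeta/2)^qF .
$$
This operator is entire in $b$. For $b>0$ it is injective, and
$$
\|F\|_{{\rm H}^{q+1}(\Omega)}\leq C\left(\|\mathcal J_bF\|_X+\|F\|_{{\rm H}^q(\Omega)}\right).
$$
By Rellich's theorem, $\mathcal J_b$ is an isomorphism of $Z$ onto $X_q$. So, where $\cV$ exists, regularity is equivalent to the invertibility of
$$
\mathcal J_{\bar b}^*\,\cV\,\mathcal J_b:Z\to Z^* .
$$
This family is finitely meromorphic and Fredholm near $(0,\infty)$, because $\pm\cV_0$ is coercive on $X_q$ modulo a compact form. It remains to prove that $\Lambda_q$ is regular for all small $b$.

\subsection{Part (i): weak fields}
For $u\in X_q$, the equation $-\Delta_Au=\Lambda_qu$ gives $\|Qu\|_X\leq Cb\|u\|_X$. In the Dirichlet case, $\langle\cV_0u,u\rangle\geq c\|\gamma u\|^2$. Hence $\Re\langle\cV u,u\rangle\geq c\|u\|_X^2$ on $X_q$ for small $b$, and $\Lambda_q$ is regular.

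In the Neumann case, \eqref{v0} and the Poincar\'e inequality give, for small $b$,
$$
-\Re\langle\cV u,u\rangle\geq c\|u\|_X^2\quad\text{on }X_q':=\Big\{u\in X_q\,\Big|\,\int_\Omega u\,dx=0\Big\}.
$$
A complement of $X_q'$ in $X_q$ is spanned by $u_0:={\rm L}_q(2\phi)e^{-\phi}=1+O(b)$. Since $W=W_0+O(b)$ and $W_01=0$, we have $Wu_0=O(b)$. From $\cV=W-W(I+GW)^{-1}GW$ we obtain $\cV u_0=O(b)$, $\cV^*u_0=O(b)$, and
$$
\langle\cV u_0,u_0\rangle=\langle Wu_0,u_0\rangle+O(b^2)=(2q+1)\,b\,|\Omega|+O(b^2).
$$
The Schur complement of the block on $X_q'$ is therefore $(2q+1)b|\Omega|+O(b^2)$. It is non-zero for small $b>0$, so $\Lambda_q$ is regular. \qed

\end{document}
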